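\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Short proofs for $\varphi$-CPE metrics]{Short proofs of conformal uniqueness and of a gap theorem for $\varphi$-CPE metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colombo, Mari and Rigoli on the uniqueness of an Einstein-type metric, and in particular of a $\varphi$-CPE metric, in its conformal class. The theorem is obtained in full, unbounded domains included, from one energy estimate for the conformal factor. We also derive their gap theorem for coupling constant $\alpha\ge0$, under a weaker pinching condition, from the divergence of one vector field. For $\alpha<0$ an inequality used in the original argument fails, and in that range we prove the gap theorem only with a modified constant.
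\end{abstract}

\maketitle

\section{Introduction}

The critical point equation arises when the total scalar curvature of a compact manifold is varied among metrics of unit volume and constant scalar curvature. On a Riemannian manifold $(M,g)$, always connected, without boundary and of dimension $m\ge3$, it reads
\begin{equation}\label{CPE}\tag{CPE}
\Hess(w)-w\Big(\Ric-\frac{S}{m-1}\,g\Big)=T,
\end{equation}
where $S$ is the scalar curvature and $T$ the traceless Ricci tensor. Besse's conjecture \cite{besse} predicts that a compact manifold carrying a non-constant solution is a round sphere. It has been confirmed under various additional assumptions, among them:
\begin{itemize}
\item[i)] $w\ge-1$ (Hwang \cite{hwang});
\item[ii)] a pinching condition on $T$ and on the Weyl tensor $W$ (Baltazar \cite{bal});
\item[iii)] $m=3$ and $\tr T^3\ge-\frac{S}{12}|T|^2$ (Li and Yu \cite{liyu});
\item[iv)] $m\ge4$, non-negative sectional curvature and $\diver^4W\ge0$ (Yun and Hwang \cite{yh}).
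\end{itemize}

With $0$ in place of $T$, \eqref{CPE} becomes the vacuum static equation, which is tied to scalar curvature rigidity. Hang and Wang \cite{hw} showed that no conformal change fixing the boundary metric can increase the scalar curvature of a hemisphere. Qing and Yuan \cite{qy} and Barbosa, Mirandola and Vitorio \cite{bmv} extended this to bounded domains on which a static potential is positive.

Colombo, Mari and Rigoli \cite{cmr} studied both questions in the presence of a smooth map $\varphi:(M,g)\to(N,g_N)$ and a constant $\alpha\in\mathbb R$. Write $\tau(\varphi)$ for the tension field and
\[
\Ric^\varphi=\Ric-\alpha\,\varphi^*g_N,\qquad S^\varphi=S-\alpha|\di\varphi|^2,\qquad T^\varphi=\Ric^\varphi-\frac{S^\varphi}{m}\,g .
\]
A $\varphi$-CPE structure is a solution $w\in C^\infty(M)$ of
\begin{equation}\label{phCPE}\tag{$\varphi$-CPE}
\begin{cases}
\Hess(w)-w\big(\Ric^\varphi-\frac{S^\varphi}{m-1}\,g\big)=T^\varphi\\
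(1+w)\tau(\varphi)=-\di\varphi(\nabla w),
\end{cases}
\end{equation}
and an Einstein-type structure is a solution $f\in C^\infty(M)$ of
\begin{equation}\label{ET}
\begin{cases}
\Ric^\varphi+\Hess(f)-\mu\,\di f\otimes\di f=\lambda g\\
\tau(\varphi)=\di\varphi(\nabla f).
\end{cases}
\end{equation}

Our main purpose is to give a short proof of their uniqueness theorem. In its statement $B_r$ is the $g$-ball of radius $r$ about a fixed point, and $\tilde S^\varphi$ is the $\varphi$-scalar curvature of $\tilde g$. The mean curvature of $\partial\Omega$ is $H_g=\frac1{m-1}\diver_g\nu$, with $\nu$ the outward unit normal.

\begin{theorem}[\cite{cmr}]\label{thm_uniq}
Let $(M,g)$ be complete and satisfy \eqref{ET} with a constant $\mu>0$ and $\lambda\in C^\infty(M)$, and suppose that $S^\varphi\ge0$. Let $\Omega\subset\{f<0\}$ be a connected open set with smooth non-empty boundary, on which
\begin{equation}\label{lambda}
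\lambda\ge\frac{S^\varphi}{\mu m(m-1)}\big[1+\mu(m-1)-e^{\mu f}\big]+\eps
\end{equation}
for a constant $\eps\ge0$. Suppose that one of the following holds:
\begin{align}
\eps>0\quad&\text{and}\quad\liminf_{r\to\infty}\frac{\log|B_r\cap\Omega|}{r}=0;\label{vol1}\\
\eps=0\quad&\text{and}\quad\liminf_{r\to\infty}\frac{|B_r\cap\Omega|}{r^2}=0.\label{vol0}
\end{align}
If $\tilde g$ is conformal to $g$ and
\begin{equation}\label{comp}
\tilde S^\varphi\ge S^\varphi\ \text{ on }\Omega,\qquad \tilde g=g\ \text{ on }\partial\Omega,
\end{equation}
then either $\tilde g\equiv g$ on $\overline\Omega$, or $\tilde g>g$ on $\Omega$ and $H_{\tilde g}<H_g$ on $\partial\Omega$.
\end{theorem}

\begin{corollary}[\cite{cmr}]\label{cor_uniq}
Let $(M,g)$ be complete and satisfy \eqref{phCPE} with $S^\varphi\ge0$. Let $\Omega\subset\{w>0\}$ be a connected open set with smooth non-empty boundary and $\liminf_{r\to\infty}r^{-2}|B_r\cap\Omega|=0$. Then the conclusion of Theorem \ref{thm_uniq} holds for every conformal metric satisfying \eqref{comp}.
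\end{corollary}

\begin{remark}
The condition $\partial\Omega\ne\emptyset$ is tacit in the statement in \cite{cmr}, and explicit in the lemma behind it. Our proof needs it only when $\eps=0$ and $S^\varphi\equiv0$ on $\Omega$. In that case it cannot be dropped: take a flat torus $\Omega=M$, a constant map, $f=-1$, $\lambda=0$ and $\tilde g=g/2$.
\end{remark}

Let $u$ be the conformal factor and $w=e^{-\mu f}-1$. The proof in \cite{cmr} studies the quotients $(1-u)/(w+\delta)$. It requires a Liouville theorem for a family of weighted operators, proved through a double limit and a weak compactness argument. The case of a constant limit quotient is then excluded by a theorem of Yau and Karp. For bounded domains, the proof in \cite{bmv} solves two auxiliary Dirichlet problems.

We use none of these steps. The function $w$ serves only to give a lower bound for the Dirichlet energy, and we compare it with the upper bound that the equation for $u$ gives for $(1-u)_+$. The ingredients are classical. The lower bound is Barta's \cite{barta}, the use of strict concavity is in the spirit of Brezis and Oswald \cite{bo}, and the cut-off arguments go back to Brooks \cite{brooks} and Cheng and Yau \cite{cy}. That a positive supersolution is all one needs was observed for bounded domains in \cite{bmv}.

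The second result of \cite{cmr} extends Baltazar's theorem. It asserts that a compact $\varphi$-CPE manifold with $w$ non-constant and $\varphi$ harmonic is a round sphere provided that
\begin{equation}\label{pinchCMR}
\frac{S^\varphi}{2(m-1)}-\frac{\alpha}{m-2}|\di\varphi|^2\ge\sqrt{\frac{m-2}{2(m-1)}}\,|W^\varphi|+\sqrt{\frac{m}{m-1}}\,|T^\varphi|,
\end{equation}
where $W^\varphi=\mathrm{Riem}-\frac1{m-2}\big(\Ric^\varphi-\frac{S^\varphi}{2(m-1)}g\big)\KN g$. We prove the following version.

\begin{theorem}\label{thm_gap}
Let $(M,g)$ be compact and satisfy \eqref{phCPE} with $w$ non-constant and $\tau(\varphi)=0$. Set
\[
\gamma=\frac{\alpha}{(m-1)(m-2)}\ \text{ if }\alpha\ge0,\qquad \gamma=\frac{m|\alpha|}{m-1}\ \text{ if }\alpha<0,
\]
and suppose that
\begin{equation}\label{pinch}
\frac{S^\varphi}{2(m-1)}-\gamma|\di\varphi|^2\ge\sqrt{\frac{m-2}{2(m-1)}}\,|W|+\sqrt{\frac{m}{m-1}}\,|T^\varphi| .
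\end{equation}
Then $(M,g)$ is a round sphere of curvature $\kappa=\frac{S^\varphi}{m(m-1)}$, and $\varphi$ is constant if $\alpha\ne0$.
\end{theorem}

The difference $W^\varphi-W$ is a Kulkarni--Nomizu product with $g$, hence orthogonal to $W$, so $|W|\le|W^\varphi|$. Thus \eqref{pinchCMR} implies \eqref{pinch} when $\alpha\ge0$, and Theorem \ref{thm_gap} contains the result of \cite{cmr} in that range.

The arXiv version of \cite{cmr} states the result for all $\alpha\in\mathbb R$, but its proof uses an algebraic inequality that is false for $\alpha<0$; see Remark \ref{rem_neg}. We do not prove that \eqref{pinchCMR} suffices when $\alpha<0$, and we do not know whether it does.

Following \cite{bal}, the proof in \cite{cmr} compares two Bochner formulas, whose terms in $|\nabla T^\varphi|^2$ cancel at the end. We reach the same integral identity with no Bochner formula, from the pointwise identity of Lemma \ref{lem_div}. For constant $\varphi$, its starting point \eqref{first} is standard, and the divergence of \eqref{first} is also computed in \cite[Section 4]{yh}, where it is then combined with a Bochner formula. For $m=3$ and constant $\varphi$, a related direct computation appears in \cite{liyu}. The last summand of our vector field is the one used by Hwang \cite{hwang}.

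\section{Proof of Theorem \ref{thm_uniq}}

The analytic content of the theorem is the following lemma.

\begin{lemma}\label{lem_comp}
Let $(M,g)$ be complete and let $\Omega$ be a connected open set with smooth non-empty boundary. Let $p>1$ and $c\ge0$ be constants and $0\le q\in C(\overline\Omega)$. Suppose that $0<w\in C^2(\Omega)$ and $0<u\in C^2(\overline\Omega)$ satisfy
\begin{equation}\label{system}
\Delta w+(q+c)w\le0,\qquad \Delta u\le q\,\frac{u-u^p}{p-1}\quad\text{on }\Omega,\qquad u=1\quad\text{on }\partial\Omega .
\end{equation}
If \eqref{vol1} or \eqref{vol0} holds with $c$ in place of $\eps$, then $u\ge1$.
\end{lemma}

\begin{proof}
All integrals are over $\Omega$. For $\psi\in C_c^\infty(\Omega)$, integration by parts gives Barta's inequality
\begin{equation}\label{barta}
\int(q+c)\psi^2\le-\int\frac{\psi^2}{w}\Delta w=\int|\nabla\psi|^2-\int\Big|\nabla\psi-\frac{\psi}{w}\nabla w\Big|^2\le\int|\nabla\psi|^2 .
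\end{equation}
By density and Fatou's lemma, the inequality between the outer terms holds for all $\psi\in H^1_0(\Omega)$.

Put
\[
v=(1-u)_+\in[0,1),\qquad h=\frac{u^p-1-p(u-1)}{p-1}.
\]
Then $\Delta u\le q(1-u-h)$, and $h>0$ wherever $u\neq1$, by strict convexity of $t^p$. Let $\eta$ be a Lipschitz function with compact support in $M$. Since $v$ is locally Lipschitz on $\overline\Omega$ and vanishes on $\partial\Omega$, both $\eta v$ and $\eta^2v$ lie in $H_0^1(\Omega)$. Almost everywhere,
\[
|\nabla(\eta v)|^2=v^2|\nabla\eta|^2-\langle\nabla u,\nabla(\eta^2v)\rangle .
\]
Integrating the last term by parts, and using \eqref{barta} with $\psi=\eta v$, we obtain
\begin{equation}\label{chain}
\int(q+c)\eta^2v^2\le\int|\nabla(\eta v)|^2\le\int v^2|\nabla\eta|^2+\int q\,\eta^2v(v-h).
\end{equation}
The term $\int q\eta^2v^2$ occurs at both ends, so
\begin{equation}\label{key}
\int\eta^2\big(cv^2+qvh\big)\le\int v^2|\nabla\eta|^2 .
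\end{equation}

\noindent\textbf{Case $c>0$.} Let $I(r)=\int_{B_r\cap\Omega}v^2\le|B_r\cap\Omega|$. Choose $\eta=1$ on $B_r$ and $\eta=0$ outside $B_{r+1}$, with $|\nabla\eta|\le1$. Then \eqref{key} gives $cI(r)\le I(r+1)-I(r)$. If $I(r_0)>0$ for some $r_0$, it follows that
\[
|B_r\cap\Omega|\ge(1+c)^{r-r_0-1}I(r_0)\qquad\text{for all }r\ge r_0,
\]
contrary to \eqref{vol1}. Hence $v\equiv0$.

\smallskip
\noindent\textbf{Case $c=0$.} Let $r_j\to\infty$ realize the lower limit in \eqref{vol0}. Choose $\eta_j=1$ on $B_{r_j/2}$ and $\eta_j=0$ outside $B_{r_j}$, with $|\nabla\eta_j|\le2/r_j$. Then $\int v^2|\nabla\eta_j|^2\to0$, so \eqref{key} gives $qvh\equiv0$, that is, $qv\equiv0$. The last integral in \eqref{chain} therefore vanishes, and
\[
\int_{B_{r_j/2}\cap\Omega}|\nabla v|^2\le\int v^2|\nabla\eta_j|^2\longrightarrow0 .
\]
Thus $v$ is constant on $\Omega$. It vanishes on $\partial\Omega$, so $v\equiv0$.
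\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_uniq}]
Write $\tilde g=u^{4/(m-2)}g$ with $u>0$, and set
\[
p=\frac{m+2}{m-2},\qquad q=\frac{S^\varphi}{m-1},\qquad c=\mu m\eps,\qquad w=e^{-\mu f}-1 .
\]
Note that $w>0$ on $\Omega$. Since $|\di\varphi|^2_{\tilde g}=u^{1-p}|\di\varphi|^2_g$, the conformal law for the scalar curvature and \eqref{comp} give
\[
(m-1)(p-1)\Delta u=S^\varphi u-\tilde S^\varphi u^p\le S^\varphi(u-u^p)\ \text{ on }\Omega,\qquad u=1\ \text{ on }\partial\Omega .
\]
The trace of the first equation in \eqref{ET}, together with \eqref{lambda}, gives
\[
\Delta w=\mu e^{-\mu f}(S^\varphi-m\lambda)\le-e^{-\mu f}\big[q(1-e^{\mu f})+c\big]\le-(q+c)w .
\]
So \eqref{system} holds, and $u\ge1$ by Lemma \ref{lem_comp}.

We finish as in \cite{bmv}. From $u\ge1$ and \eqref{system} we get $\Delta u\le0$. By the strong maximum principle and Hopf's lemma, either $u\equiv1$, or $u>1$ on $\Omega$ and $\partial_\nu u<0$ on $\partial\Omega$. Since $u=1$ on $\partial\Omega$, we have $H_{\tilde g}=H_g+\frac{2}{m-2}\partial_\nu u$ there, and the theorem follows.
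\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_uniq}]
The trace of the first equation in \eqref{phCPE} is $\Delta w+qw=0$. The preceding proof applies with this $w$ and $c=0$.
\end{proof}

\section{Proof of Theorem \ref{thm_gap}}

Throughout this section $M$ is compact, $w$ is a non-constant solution of \eqref{phCPE}, and $\tau(\varphi)=0$. The second equation of \eqref{phCPE} then says that $\di\varphi(\nabla w)=0$. We abbreviate
\[
z=1+w,\qquad T=T^\varphi,\qquad P=\varphi^*g_N,\qquad \kappa=\frac{S^\varphi}{m(m-1)} .
\]
We use orthonormal frames, sum over repeated indices in tensor expressions, and take full tensor norms. Our signs are such that $R_{ij}=R_{kikj}$, and the Ricci and contracted Bianchi identities read
\[
w_{ijk}-w_{ikj}=R_{tijk}w_t,\qquad R_{tijk,k}=R_{tj,i}-R_{ij,t}.
\]

We first recover a fact from \cite{cmr}.

\begin{lemma}\label{lem_const}
The function $\kappa$ is a positive constant, and
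\begin{equation}\label{basic}
w_{ij}=zT_{ij}-\kappa w\delta_{ij},\qquad\Delta w=-m\kappa w,\qquad T_{ij,j}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first two identities are the first equation of \eqref{phCPE} and its trace. They give $\Hess(w)-(\Delta w)g-w\Ric^\varphi=T$. Since $\varphi$ is harmonic, $\diver P=\frac12\di|\di\varphi|^2$, so $\diver\Ric^\varphi=\frac12\di S^\varphi$ and $\diver T=\frac{m-2}{2m}\di S^\varphi$. Taking the divergence of the equation and using $P(\nabla w,\cdot)=0$, we find
\[
\Big(w+\frac{m-2}{m}\Big)\di S^\varphi=0 .
\]
On the open set where $\di S^\varphi\ne0$, the function $w$ is a non-zero constant, so $\Delta w=-m\kappa w$ forces $S^\varphi=0$. Hence that set is empty, $\kappa$ is constant and $\diver T=0$. Finally, $m\kappa\int_Mw^2=\int_M|\nabla w|^2>0$.
\end{proof}

Define
\[
C_{ijk}=T_{ij,k}-T_{ik,j},\qquad Z_{tijk}=R_{tijk}-\kappa(\delta_{tj}\delta_{ik}-\delta_{tk}\delta_{ij}).
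\]
The Ricci contraction of $Z$ is $K_{ij}=Z_{kikj}=T_{ij}+\alpha P_{ij}$. Set
\[
Q=T_{ij}\big(K_{it}T_{tj}+Z_{tijk}T_{tk}\big).
\]

\begin{lemma}\label{lem_div}
The vector field $X_k=z^2T_{ij}C_{ijk}+\frac12z|T|^2w_k+\frac{m\kappa}{2}T_{kj}w_j$ satisfies
\begin{equation}\label{div}
\diver X=\frac12z^2|C|^2+\frac12|T|^2|\nabla w|^2+z^2\Big(Q+\frac{m\kappa}{2}|T|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the first equation in \eqref{basic} and applying the Ricci identity,
\begin{equation}\label{first}
zC_{ijk}=Z_{tijk}w_t-T_{ij}w_k+T_{ik}w_j .
\end{equation}
From $\varphi^a_tw_t=0$ we get $\varphi^a_{jt}w_t=-\varphi^a_tw_{tj}$. With $P_{ij}=\varphi^a_i\varphi^a_j$, the Bianchi identity therefore gives
\[
Z_{tijk,k}w_t=C_{jti}w_t+\alpha\big(\varphi^a_t\varphi^a_{ij}-\varphi^a_i\varphi^a_{jt}\big)w_t=C_{jti}w_t+\alpha P_{it}w_{tj}.
\]
By \eqref{basic}, the divergence of \eqref{first} in the index $k$ is then
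\[
(zC_{ijk})_{,k}=(C_{jti}-T_{ij,t})w_t+m\kappa wT_{ij}+K_{it}w_{tj}+Z_{tijk}w_{tk}.
\]
In the last two terms $\Hess(w)$ may be replaced by $zT$, because $K_{ij}+Z_{kijk}=0$. Contracting with $zT_{ij}$ and using $T_{ij}C_{jti}=-T_{ij}C_{ijt}$,
\[
zT_{ij}(zC_{ijk})_{,k}=-zT_{ij}C_{ijt}w_t-\tfrac12z\langle\nabla|T|^2,\nabla w\rangle+m\kappa zw|T|^2+z^2Q .
\]
On the other hand, $(zT_{ij})_{,k}\,zC_{ijk}=zT_{ij}C_{ijk}w_k+\frac12z^2|C|^2$. Adding these two identities gives the first line below, and the other two follow directly from \eqref{basic}:
\begin{align*}
(z^2T_{ij}C_{ijk})_{,k}&=\tfrac12z^2|C|^2-\tfrac12z\langle\nabla|T|^2,\nabla w\rangle+m\kappa zw|T|^2+z^2Q,\\
\big(\tfrac12z|T|^2w_k\big)_{,k}&=\tfrac12|T|^2|\nabla w|^2+\tfrac12z\langle\nabla|T|^2,\nabla w\rangle-\tfrac{m\kappa}2zw|T|^2,\\
\big(\tfrac{m\kappa}2T_{kj}w_j\big)_{,k}&=\tfrac{m\kappa}2z|T|^2 .
\end{align*}
Since $1+w=z$, their sum is \eqref{div}.
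\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
At a given point, diagonalize $T$ and call its eigenvalues $\sigma_i$. Then
\begin{equation}\label{Qsec}
Q=\sum_{i<j}Z_{ijij}(\sigma_i-\sigma_j)^2 .
\end{equation}
The Weyl part of $Z$ is $W$, so for $i\ne j$, with no summation,
\[
Z_{ijij}=W_{ijij}+\frac{K_{ii}+K_{jj}}{m-2}-\frac{\tr K}{(m-1)(m-2)} .
\]
We insert this into \eqref{Qsec}. Using $\sum_j(\sigma_i-\sigma_j)^2=m\sigma_i^2+|T|^2$ and $K=T+\alpha P$, we get
\[
Q=-W_{ikjl}T_{ij}T_{kl}+\frac{m}{m-2}\tr T^3+\frac{\alpha}{m-2}\sum_iP_{ii}\Big(m\sigma_i^2-\frac{|T|^2}{m-1}\Big).
\]
Here $P_{ii}\ge0$ and $\sum_iP_{ii}=|\di\varphi|^2$. Also $0\le m\sigma_i^2\le(m-1)|T|^2$, because $T$ is traceless. So the last term is at least $-\gamma|\di\varphi|^2|T|^2$, for either sign of $\alpha$.

For the other two terms we use the algebraic inequalities of Huisken \cite[Lemma 3.4]{huisken} and Okumura \cite{okumura}, valid for every traceless symmetric tensor $T$:
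\[
|W_{ikjl}T_{ij}T_{kl}|\le\sqrt{\frac{m-2}{2(m-1)}}\,|W||T|^2,\qquad|\tr T^3|\le\frac{m-2}{\sqrt{m(m-1)}}\,|T|^3 .
\]
Since $\frac{m\kappa}2=\frac{S^\varphi}{2(m-1)}$, assumption \eqref{pinch} now gives $Q+\frac{m\kappa}2|T|^2\ge0$.

Integrating \eqref{div} over $M$, we conclude that $|T||\nabla w|\equiv0$. On the open set $\{T\ne0\}$ the function $w$ is thus locally constant, so \eqref{basic} yields first $w=0$ and then $T=0$. That set is therefore empty, and $\Hess(w)=-\kappa wg$ on $M$. By Obata's theorem \cite[Theorem A]{obata}, a complete manifold with a non-trivial solution of this equation, for a constant $\kappa>0$, is the round sphere of curvature $\kappa$. In particular $S=m(m-1)\kappa=S^\varphi$, that is, $\alpha|\di\varphi|^2\equiv0$.
\end{proof}

\begin{remark}
By \eqref{Qsec}, $Q+\frac{m\kappa}2|T|^2=\sum_{i<j}\big(R_{ijij}-\frac\kappa2\big)(\sigma_i-\sigma_j)^2$. Hence, for every $\alpha\in\mathbb R$, Theorem \ref{thm_gap} also holds with \eqref{pinch} replaced by the assumption that all sectional curvatures are at least $\kappa/2$.
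\end{remark}

\begin{remark}\label{rem_neg}
The proof of the gap theorem in \cite{cmr} invokes the pointwise algebraic estimate
\[
W^\varphi_{ikjl}T_{ij}T_{kl}-\alpha P_{ij}T_{jk}T_{ki}\le\bigg(\sqrt{\frac{m-2}{2(m-1)}}\,|W^\varphi|+\frac{\alpha}{m-2}|\di\varphi|^2\bigg)|T|^2 .
\]
It fails for $\alpha<0$. Take $\alpha=-1$, and let $\varphi$ be the projection of a flat product torus $\mathbb T^m$ onto $\mathbb T^{m-1}$, which is harmonic. Then
\[
P=\mathrm{diag}(1,\dots,1,0),\qquad T=\tfrac1m\,\mathrm{diag}(1,\dots,1,1-m).
\]
Up to symmetries, the only non-zero components of $W^\varphi$ are $W^\varphi_{ijij}=-\frac1{m-2}$ for $i<j<m$, so $|W^\varphi|^2=\frac{2(m-1)}{m-2}$. The left side of the estimate is $-\frac{m-1}{m^2}+\frac{m-1}{m^2}=0$, while the right side is $-\frac{|T|^2}{m-2}<0$.

This torus carries no $\varphi$-CPE structure. The example therefore affects the argument of \cite{cmr} for $\alpha<0$, but does not disprove the statement.
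\end{remark}

\end{document}
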